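\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[width=16.4cm,height=24.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}\label}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \textit{#2.}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
\section*{Blow-up rate and global blow-up profile\\
for the nonlocal Gelfand equation of shear band formation}
\end{center}

\begin{abstract}
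We study the nonlocal equation
$$u_t-\Delta u=\lambda e^u\Bigl(\int_\Omega e^u\,dx\Bigr)^{-p},\qquad 0<p<1,$$
in a ball of $\R^n$ with Dirichlet conditions. For $n=1,2$ we determine the rate and the
space-time profile of every nonnegative, radially nonincreasing blow-up solution.
If $n=1$, then
$$u(x,t)=-\frac{2-p}{2(1-p)}\log(T-t+x^2)+O(1).$$
If $n=2$, then as $(x,t)\to(0,T)$,
$$e^{-u(x,t)}=(k_*+o(1))\,\Xi\,|\log\Xi|^{-\frac{2p}{1-p}},\qquad
\Xi=T-t+\frac{1+p}{1-p}\,\frac{|x|^2}{8|\log|x||},$$
with an explicit constant $k_*$ that depends only on $p$ and $\lambda$.
No monotonicity in time and no type I bound is assumed.
The nonlocal integral diverges in both cases, whereas it stays bounded for $n\ge3$.

\medskip
\noindent{\bf Key words:} Nonlocal parabolic equation, shear band, blow-up rate, blow-up profile.

\noindent{\bf AMS subject classifications:} 35B44, 35B40, 35K58, 35R09
\end{abstract}

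\section{Introduction}

This paper concerns the problem
\be{pb}
\begin{cases}
u_t-\Delta u=\dfrac{\lambda e^u}{\bigl(\int_\Omega e^u\,dx\bigr)^p},&x\in\Omega,\ t>0,\\[2mm]
u=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),&x\in\Omega,
\end{cases}
\ee
where $\Omega=B_R\subset\R^n$, $\lambda>0$ and $0<p<1$.
It is a reduced model for the temperature during shear banding in metals \cite{BT,BL1}.
Equations of the same form describe Ohmic heating \cite{La,KS}, and the case $p=0$ is the
solid fuel ignition model \cite{BE}.
For $0\le u_0\in L^\infty(\Omega)$ there is a unique maximal classical solution $u\ge0$.
If its existence time $T$ is finite, then $\|u(t)\|_\infty\to\infty$ as $t\to T$.

For $n\le2$, Bebernes and Lacey \cite{BL1} proved that blow-up occurs when $\lambda$ is large.
Bebernes, Li and Talaga \cite{BLT} established single-point blow-up for radially decreasing solutions.
To our knowledge, the rate and the profile of this blow-up have not been determined rigorously.
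The difficulty is that $\int e^u$ diverges at time $T$. The coefficient of $e^u$ then tends to zero
at a speed which depends on the unknown profile, and the profile depends in turn on that speed.
Moreover, \eqref{pb} has no comparison principle.
We determine both the rate and the profile for all radially nonincreasing solutions.

\section{Main results}

\subsection{Statements}

Our standing assumption is
\be{H}
u_0\in L^\infty(\Omega)\ \hbox{ is nonnegative, radial and nonincreasing in $|x|$, \ and }\ T<\infty.
\ee
The last condition holds, for instance, when $\lambda$ or $u_0$ is large (see \eqref{kap0}). We put
$$q=\frac{p}{1-p},\qquad \gamma=1+\frac q2=\frac{2-p}{2(1-p)},\qquad
k_*=\lambda\Bigl(\frac{\lambda(1+p)}{2\pi(1-p)^2}\Bigr)^{q}.$$
The notation $f\asymp g$ means that $f/g$ stays between two positive constants,
and $f\sim g$ means that $f/g\to1$.

\begin{thm}\label{th1}
Let $n=1$ and assume \eqref{H}. Then
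\be{prof1}
u(x,t)=-\gamma\log(T-t+x^2)+O(1)\quad\hbox{uniformly in }\Omega\times(0,T).
\ee
Moreover $\int_\Omega e^u\asymp(T-t)^{-\frac1{2(1-p)}}$, and there is $c>0$ such that, for $t$ close to $T$,
\be{nonflat}
u(0,t)-u(x,t)\ge\log\Bigl(1+\frac{cx^2}{T-t}\Bigr),\qquad x\in\Omega.
\ee
\end{thm}

\begin{thm}\label{th2}
Let $n=2$ and assume \eqref{H}. Then, as $(x,t)\to(0,T)$,
\be{prof2}
u(x,t)=-\log\Xi+2q\log|\log\Xi|-\log k_*+o(1),\qquad
\Xi=T-t+\frac{1+p}{1-p}\,\frac{|x|^2}{8|\log|x||}.
\ee
Moreover, as $t\to T$,
\be{mass2}
\lambda\Bigl(\int_\Omega e^u\Bigr)^{1-p}\sim\frac{2\pi(1-p)^2}{1+p}\,|\log(T-t)|^2
\ee
and, locally uniformly in $y\in\R^2$,
\be{par2}
u(y\sqrt{T-t},t)-u(0,t)=-\frac{1+p}{1-p}\,\frac{|y|^2+o(1)}{4|\log(T-t)|}.
\ee
\end{thm}

Since $u$ is bounded away from the origin, the limit $u(x,T)$ exists for $x\ne0$.
Taking $x=0$, or letting $t\to T$, gives the following.

\begin{coro}\label{cor}
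Assume \eqref{H}.
\begin{itemize}
\item[(i)] {\bf (rate)} As $t\to T$,
$$\|u(t)\|_\infty=\begin{cases}\gamma|\log(T-t)|+O(1),&n=1,\\
|\log(T-t)|+2q\log|\log(T-t)|-\log k_*+o(1),&n=2.\end{cases}$$
\item[(ii)] {\bf (final profile)} As $x\to0$,
$$u(x,T)=\begin{cases}\frac{2-p}{1-p}\,|\log|x||+O(1),&n=1,\\[1mm]
2|\log|x||+\frac{1+p}{1-p}\log|2\log|x||+\log\frac{4(1-p)}{(1+p)k_*}+o(1),&n=2.\end{cases}$$
\end{itemize}
\end{coro}

\subsection{Discussion}

\begin{remark}{\bf Role of the dimension.}
For $n=1$ the nonlocal term changes the leading order of the rate, and by \eqref{nonflat}
the solution does not flatten in similarity variables.
For $n=2$ it does flatten, but the rate gains a $\log\log$ term and the coefficient of
$|x|^2/|\log|x||$ is multiplied by $\frac{1+p}{1-p}$.
For $n\ge3$ the integral has a finite limit (Corollary~\ref{cor3}).
\end{remark}

\begin{remark}{\bf The local equation.}
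Setting $p=0$ in \eqref{prof2} gives the familiar profile of $u_t-\Delta u=\lambda e^u$;
see \cite{BB,HV,So}. Global formulas of this kind for local equations with regularly varying
nonlinearities are due to Chabi and Souplet \cite{CS}.
\end{remark}

\begin{remark}
(i) {\bf (Related nonlocal results)}
The asymptotic study of \eqref{pb} goes back to \cite{BLT,BL2}, and no priority is claimed here
for formal predictions of the exponents. The closest rigorous profiles that we know concern other equations.
For the shadow Gierer--Meinhardt model, a solution whose nonlocal term converges is built in \cite{DKZ}.
A solution with a logarithmically corrected rate is built in a critical regime in \cite{DGKZ};
see also \cite{Bo} for a nonlocal MEMS model.
These works construct particular solutions from well-prepared data,
whereas Theorems~\ref{th1} and \ref{th2} apply to every solution satisfying \eqref{H}.

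(ii) {\bf (What remains open)}
We do not prove that the $O(1)$ term in \eqref{prof1} converges in similarity variables,
and we do not treat data without the symmetry in \eqref{H}.
\end{remark}

\subsection{Ideas of proofs}

We regard \eqref{pb} as $u_t-\Delta u=k(t)e^u$ with an unknown coefficient $k$.
The basic tool is a functional $u_r+\frac{re^u}{2W}$ of Friedman--McLeod type \cite{FM}.
For the local equation, the choice $W=A+u$ is the case $f(u)=e^u$ of the sharp functional of \cite{CS},
which follows earlier versions in \cite{BE,So}.
Here we mainly use $W=W_0+\int_0^te^{u(0,t')}dt'$. The resulting inequality holds for every $k\ge0$
and turns out to be sharp.
For $n=1$ it combines with the energy dissipation into a closed system of differential inequalities.

For $n=2$ the main work is to show that $u$ flattens in similarity variables, without a type I bound.
We modify the weighted energy of Giga and Kohn \cite{GK} by a nonlocal potential, which absorbs the
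variation of $k$ caused by concentration near the origin.
Together with their Pohozaev identity and a nonlocal version of Kaplan's argument \cite{Ka},
this produces a sequence of almost flat times.
We then show that flatness persists, and derive a Riccati law for the curvature of the profile.
This law corresponds to the neutral mode equation of \cite{FK,HV}.
Finally, as in \cite{HV,CS}, the ODE flow carries a lower bound out of the parabolic region.

Section~\ref{s3} contains the upper estimates, and Section~\ref{s4} proves Theorem~\ref{th1}.
Section~\ref{s5} deduces Theorem~\ref{th2} from a flatness statement, which is proved in Section~\ref{s6}.
Standard facts and the proof of one elementary lemma are in the Appendix.

\section{Upper estimates for a general coefficient}\label{s3}

From now on \eqref{H} is assumed. We write $r=|x|$, $\tau=T-t$, $s=-\log\tau$, and
$$M=u(0,t),\qquad I=\int_\Omega e^u,\qquad k=\lambda I^{-p},\qquad
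\mu=kI=\lambda I^{1-p},\qquad N=ke^M.$$
Functions of $t$ are also viewed as functions of $s$. A prime means $d/dt$ and a subscript $s$ means $d/ds$.
Constants $c,C>0$ may depend on the solution. $S(t)$ is the Dirichlet heat semigroup of $\Omega$.
Since $|\Omega|\le I\le|\Omega|e^M$, we have $k\le C$ and $N\ge ce^{(1-p)M}$.

The solution is smooth for $t>0$ and is radially nonincreasing.
View $u$ and $Y=-u_r/r\ge0$ as radial functions on a ball of $\R^{n+2}$, and let
$\mathcal H=\partial_t-\partial_r^2-\frac{n+1}r\partial_r$. Then
\be{eqY}
\mathcal HY=ke^uY,\qquad \mathcal Hu=ke^u+2Y.
\ee
Since $u(t)\ge S(t-t_0)u(t_0)$, Hopf's lemma bounds $Y(R,t)$ from below up to time $T$.
By the strong maximum principle and a shift of the time origin, we may therefore assume that $u$ is
smooth in $\overline\Omega\times[0,T)$ and that
\be{Y0}
Y\ge c_0>0\quad\hbox{in }\overline\Omega\times[0,T).
\ee

\begin{prop}\label{FM}
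(i) There is $W_0>0$ such that, with $W(t)=W_0+\int_0^te^M$,
\be{up}
e^{-u}\ge e^{-M}+\frac{r^2}{4W}\quad\hbox{in }\Omega\times[0,T).
\ee
(ii) Let $\tau_1=T-t_1\le R^2/4$ and $b_1>0$. Suppose that $e^{-u}Y\ge1/(2b_1)$ for $t=t_1$, $r\le2\sqrt{\tau_1}$. Then
$$e^{-u}\ge e^{-M}+c(n)\,r^2\Bigl(b_1+\int_{t_1}^te^M\Bigr)^{-1}
\quad\hbox{for } r\le\sqrt{\tau_1},\ t_1\le t<T.$$
(iii) There is $A\ge1$ such that $(A+1+u)e^{-u}\ge\frac14r^2\min_{[0,t]}k$ in $\Omega\times[0,T)$.
\end{prop}

\begin{proof}
Let $J=Y-\psi(r,t)\phi(u)$, where $\psi\ge0\ge\psi_r$ and $\phi,\phi_u,\phi_{uu}\ge0$.
Use \eqref{eqY} and drop the nonnegative terms $\psi\phi_{uu}u_r^2$ and $2\phi_u\psi_ru_r$. This gives
\be{eqJ}
\mathcal HJ-(ke^u-2\psi\phi_u)J\ge ke^u\psi(\phi-\phi_u)-\phi\,\mathcal H\psi-2\psi^2\phi\phi_u.
\ee
Take $\phi=e^u$ and $\psi=g/(2b)$, where $b'=e^M$, $\mathcal Hg=0$, $0\le g\le1$ and $g_r\le0$.
The right side of \eqref{eqJ} is then $e^ug(e^M-ge^u)/(2b^2)\ge0$.

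For (i), take $g=1$ and $b=W$. By \eqref{Y0}, $J\ge0$ on the parabolic boundary if $W_0$ is large.
Hence $J\ge0$, that is, $(e^{-u})_r\ge r/(2W)$, and we integrate in $r$.

For (ii), take $b(t_1)=b_1$ and $g=e^{-\lambda_0(t-t_1)}g_0$.
Here $(\lambda_0,g_0)$ is the first Dirichlet eigenpair of the ball of radius $2\sqrt{\tau_1}$ in $\R^{n+2}$,
with $g_0(0)=1$. Then $J\ge0$ in this ball, and $g\ge c(n)$ for $r\le\sqrt{\tau_1}$, $t_1\le t<T$.
We integrate as before.

For (iii), fix $t_2<T$, let $k_1=\min_{[0,t_2]}k$, and take $\psi=k_1/2$ and $\phi=e^u/(A+u)$, as in \cite{CS}.
The right side of \eqref{eqJ} equals $\psi\phi(k\phi-k_1\phi_u)\ge0$ on $[0,t_2]$.
By \eqref{Y0} and $k_1\le C$, we have $J\ge0$ on the parabolic boundary for a large $A$ independent of $t_2$.
Thus $\bigl((A+1+u)e^{-u}\bigr)_r\ge k_1r/2$.
\end{proof}

\begin{coro}\label{cor3}
If $n\ge3$, then $I(t)$ has a finite limit as $t\to T$, and $u\le2|\log r|+\log|\log r|+C$ for small $r$.
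\end{coro}

\begin{proof}
Fix $\alpha\in(\max(p,2/n),1)$ and let $I^*=\max_{[0,t]}I$.
By (iii), $e^{\alpha u}\le C(I^*)^pr^{-2}$. Hence $I^*\le C(I^*)^{p/\alpha}$, so $I$ is bounded and $k\ge c$.
The pointwise bound now follows from (iii), and the limit from dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{s4}

\subsection{Preliminaries}

In the rest of the paper, estimates are meant for $t$ close to $T$.
The next lemma is proved in the Appendix.

\begin{lem}\label{basic}
Let $n\le2$ and $D(t)=1+\int_0^t\|u_t\|_{L^2}^2$.
\begin{itemize}
\item[(i)] $\|\nabla u\|_{L^2}^2+D\le C\mu$, and $\mu\to\infty$ as $t\to T$.
\item[(ii)] $\|u_t\|_{L^2}\ge c\mu$, and $e^u+|\nabla u|+|D^2u|+|u_t|\le\tau^{-C}$ for $R/4\le r\le R$.
\item[(iii)] $\tau N\ge c$. Moreover, for each $K>0$ there are $\sigma_1\in(0,1)$ and $K_1>0$ such that,
if $\tau N\le K$ at $s=s_1$, then $\tau N\le K_1$ on $[s_1,s_1+\sigma_1]$.
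\end{itemize}
\end{lem}

\subsection{Proof of Theorem~\ref{th1}}

\step1{Bounds for $N$}
By Lemma~\ref{basic}(i),
\be{hold}
M-u(x,t)\le C\sqrt{\mu|x|},
\ee
so $I\ge ce^M/\mu$. By \eqref{up}, $I\le2\pi\sqrt{We^M}$. Therefore
\be{Nmu}
N\le C\mu^2,\qquad \mu^2\le4\pi^2kWN,\qquad\hbox{and hence}\quad kW\ge c.
\ee
As $k=\lambda^{1+q}\mu^{-q}$, we obtain
\be{range}
cD\le\mu\le CW^{1/q}.
\ee
In particular $W\to\infty$.

\step2{Two lower bounds for the dissipation}
The function $\frac12u_x^2+ke^u$ equals $N$ at $x=0$, has integral at most $C\mu$, and has $x$-derivative $u_xu_t$.
Hence $N\le C\mu+C\sqrt\mu\,\|u_t\|_{L^2}$. With Lemma~\ref{basic}(ii) this yields
\be{d1}
D'\ge cN^2/\mu.
\ee
Next let $L=KkW/\mu$, with $K\ge16$. By \eqref{up}, $\int_{|x|>L}ke^u\le8kW/L\le\mu/2$.
If $2L\le R$, test the equation with $\min\{1,(2-|x|/L)_+\}$ to get
$$\frac\mu2\le2\sqrt L\,\|u_t\|_{L^2}+C\sqrt{\mu/L}
=2\sqrt L\,\|u_t\|_{L^2}+\frac{C\mu}{\sqrt{KkW}}.$$
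By \eqref{Nmu} we can fix $K$ so that the last term is at most $\mu/4$. Thus
\be{d2}
D'\ge c\mu^2/L\ge c\mu^3/(kW).
\ee
If $2L>R$, then \eqref{d2} follows from Lemma~\ref{basic}(ii).

\step3{The rate}
Take the geometric mean of \eqref{d1} and \eqref{d2} and use $N=kW'$:
$$D'\ge c\,\mu^{1-q/2}\,W^{-1/2}W'.$$
If $q\le2$, the first inequality in \eqref{range} gives $(D^{q/2})'\ge c(W^{1/2})'$.
If $q>2$, the second gives $D'\ge c(W^{1/q})'$.
In both cases $D\ge cW^{1/q}$. Hence $\mu\asymp W^{1/q}$ and $kW\asymp1$, and \eqref{Nmu} gives $N\asymp\mu^2$.
It follows that $W'/W=N/(kW)\asymp W^{2/q}$. Integrating up to $T$, we find $W^{-2/q}\asymp\tau$. So
\be{rates}
\mu\asymp\tau^{-1/2},\qquad e^M/W\asymp N\asymp\tau^{-1},\qquad e^M\asymp\tau^{-\gamma}.
\ee
This gives the stated order of $I$ and, with \eqref{up}, inequality \eqref{nonflat}.

\step4{The profile}
Let $(x,t)$ be close to $(0,T)$ with $x\neq0$. Put $t_1=t-x^2$ and $\tau_1=\tau+x^2$. Then
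$$u(x,t)=[S(x^2)u(t_1)](x)+\int_{t_1}^t[S(t-t')\,ke^{u}(t')](x)\,dt'.$$
By \eqref{radS} and \eqref{rates}, the integral lies between $0$ and
$$\frac1{2|x|}\int_{t_1}^t\mu\le\frac{C(\sqrt{\tau_1}-\sqrt\tau)}{|x|}\le C.$$
The first term is at most $M(t_1)$. By \eqref{hold} and \eqref{loss} it is at least
$$(1-Ce^{-c/\tau_1})M(t_1)-C\tau_1^{-1/4}|x|^{1/2}\ge M(t_1)-C.$$
Since $M(t_1)=-\gamma\log\tau_1+O(1)$, we get \eqref{prof1} near $(0,T)$.
Elsewhere both sides are bounded, by radial monotonicity. \qed

\section{Proof of Theorem~\ref{th2} assuming Proposition~\ref{flat}}\label{s5}

\subsection{Similarity variables}

Let $n=2$. Fix a smooth, radially nonincreasing cut-off equal to $1$ in $B_{R/2}$ and supported in $B_{3R/4}$.
Let $\tilde u$ be its product with $u$, extended by zero. Put
$$w(y,s)=\tilde u(y\sqrt\tau,t)-s,\qquad V=ke^w,\qquad \nu(s)=V(0,s)=\tau N.$$
We write $z=|y|$ and $\LL_j=\partial_z^2+\bigl(\frac{j-1}z-\frac z2\bigr)\partial_z$.
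With $Z=-w_z/z\ge0$,
\be{eqw}
w_s=\LL_2w+V-1+F,\qquad Z_s=\LL_4Z+(V-1)Z-F_z/z.
\ee
The cut-off error $F$ vanishes for $z\le Re^{s/2}/2$, and $|F|+|F_z|\le e^{Cs}$ by Lemma~\ref{basic}(ii).
Its Gaussian norms are therefore $O(\tau^\infty)$, meaning $O(\tau^j)$ for every $j$.

We use the Gaussian averages in dimensions $2$ and $4$:
$$\av f=\frac12\int_0^\infty f\,e^{-z^2/4}z\,dz,\qquad [f]=\tfrac14\av{z^2f},\qquad
\|f\|_\ell=[\,|f|^\ell\,]^{1/\ell}.$$
They are invariant under $\LL_2$ and $\LL_4$ respectively, and $\av{z^2}=4$, $[z^2]=8$. Set
$$\beta=[Z],\qquad E=e^{\av w},\qquad h=\beta/E,\qquad \varphi=w(0,s)-w\ge0.$$
By \eqref{Y0} and \eqref{eqw},
\be{means}
\beta\ge c\tau,\qquad \beta_s=[(V-1)Z]+O(\tau^\infty),\qquad (\log E)_s=\av V-1+O(\tau^\infty).
\ee
We have $\varphi=\mathcal TZ$, where $\mathcal Tf(z)=\int_0^z\xi f(\xi)\,d\xi$. For $\ell=2,4$,
\be{hardy}
\|\mathcal Tf\|_\ell+\av{|\mathcal Tf|^\ell}^{1/\ell}\le C\|f\|_{2\ell},\qquad
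\sup_{z\le K}|\mathcal Tf|\le C_K\|f\|_4.
\ee
Indeed, Minkowski's inequality bounds the first two norms by
$C\int_0^\infty\xi(1+\xi)e^{-\xi^2/(4\ell)}|f|\,d\xi$, and H\"older's inequality gives both claims.

\begin{prop}\label{flat}
As $s\to\infty$,
$$\nu\asymp1,\qquad \beta\to0,\qquad \|Z/\beta-1\|_4\to0,\qquad (1/h)_s=(2+o(1))\,\nu E.$$
\end{prop}

\subsection{Proof of Theorem~\ref{th2}}

By Proposition~\ref{flat} and \eqref{hardy},
\be{quad}
\varphi=\beta\bigl(z^2/2+o(1)\bigr),
\ee
both locally uniformly and in mean square for $\av\cdot$.
In particular $E\sim\tau e^M=W_s$ and $\av V=\nu+o(1)$. So \eqref{means} gives
\be{nuE}
\nu=1+(\log E)_s+o(1).
\ee

\step1{Growth of $W$ and upper bound for $I$}
We have $W_s=\nu/k\ge c$. Proposition~\ref{flat} gives $1/h\asymp W$, so $E/W\asymp\beta\to0$.
By \eqref{nuE}, $(1/h)_s\sim2(E+E_s)$, and $E+E_s\asymp E$ is positive. Integrating,
\be{hW}
1/h\sim2W,\qquad \beta\sim W_s/(2W).
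\ee
Integration by parts and \eqref{up} give
\be{Iup}
I'\le k\int_\Omega e^{2u}\le4\pi kWe^M.
\ee
Thus $I^pI'\le4\pi\lambda WW'$, and so $I^{1+p}\le CW^2$.
It follows that $W_s\le CI^p\le CW^{2p/(1+p)}$, and hence $W_s/W\le Cs^{-(1-p)/(1+p)}$.
Consequently, for some $C_1>0$,
\be{slow}
c\le W,\,E,\,\mu\le s^{C_1},\qquad W(s+O(\log s))\sim W(s).
\ee
Let $P$ be a primitive of $W$ with respect to $s$. By \eqref{slow}, $W\log s=o(P)$.
Now \eqref{Iup} reads $I_s\le4\pi\nu W$, and an integration by parts shows that
$\int^sW(\log E)_s=O(W\log s)$. Using \eqref{nuE}, we obtain
\be{IP}
I\le(4\pi+o(1))P.
\ee

\step2{Lower bound for $u$}
Let $\theta(t)=\int_t^Tk$ and $\bar u=\av w+s$, so that $\beta e^{-\bar u}=\tau h$.
By \eqref{means} and \eqref{quad},
$$(e^{-\bar u}-\theta)'=-k\bigl(\av{e^{w-\av w}}-1\bigr)+O(\tau^\infty)
=O(k\beta^2)+O(\tau^\infty)=o(h),$$
because $k\beta=kEh\le Ch$. Since $h$ is eventually decreasing, integration up to $T$ gives
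\be{theta}
e^{-\bar u}=\theta+o(\tau h),\qquad\hbox{and hence}\quad e^{-M}\sim\theta.
\ee

Let $x$ be small with $r^2\ge2\tau$. Put $\tau_1=r^2$, $t_1=T-\tau_1$ and $s_x=-\log r^2$.
For $t_1\le t'\le t$, set $a(t')=[S(t-t')u(t')](x)\ge0$.
By \eqref{jensen} and \eqref{loss}, $a'\ge k\bigl(e^a-O(\tau_1^\infty)\bigr)$. Therefore
\be{ode}
e^{-u(x,t)}\le e^{-a(t_1)}-\theta(t_1)+\theta(t)+O(\tau_1^\infty).
\ee
Up to $O(\tau_1^\infty)$, the number $a(t_1)-s_x$ is the average of $w(\cdot,s_x)$ against the free heat kernel
centred at $x/r$, at time $\vartheta=1-\tau/\tau_1\in[\frac12,1]$.
The density of this kernel relative to $\av\cdot$ is bounded in mean square,
and the mean of $z^2$ under it is $1+4\vartheta\le5$.
By \eqref{quad}, $w=\av w+\beta(2-z^2/2+o(1))$. Hence
$$a(t_1)\ge\bar u(t_1)-\bigl(\tfrac12+o(1)\bigr)\beta(t_1).$$
Insert this in \eqref{ode} and use \eqref{theta} and \eqref{hW}. The result is
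\be{low}
e^{-u(x,t)}\le\theta(t)+(1+o(1))\frac{r^2}{4W(s_x)}\qquad(r^2\ge2\tau,\ r\to0).
\ee
For $r^2\le2\tau$ we have $e^{-u}\sim\theta$, by \eqref{quad} and \eqref{theta}.

\step3{Upper bound for $u$}
Let $K=C_1+1$ and $s_2=s_x+K\log s_x$, and let $t_2$ be the corresponding time.
If $s\le s_2$, then \eqref{up}, \eqref{slow} and \eqref{theta} give
\be{upp}
e^{-u(x,t)}\ge(1+o(1))\Bigl(\theta(t)+\frac{r^2}{4W(s_x)}\Bigr).
\ee
Suppose $s>s_2$. By \eqref{up}, $u(t_2)$ lies below the function $\log(4W(s_2)/|\cdot|^2)$,
which is positive and superharmonic in $\Omega$. Duhamel's formula, \eqref{radS} and \eqref{slow} then give
$$u(x,t)\le\log\frac{4W(s_2)}{r^2}+\frac1{\pi r^2}\int_{t_2}^T\mu=\log\frac{4W(s_x)}{r^2}+o(1).$$
Also $\theta(t)\le Cr^2s_x^{-K}=o(r^2/W(s_x))$, so \eqref{upp} holds in this case too. We have proved that
\be{glob}
e^{-u(x,t)}\sim\theta(t)+\frac{r^2}{4W(s_x)}\quad\hbox{as }(x,t)\to(0,T).
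\ee

\step4{Determination of $k$}
In the region $s_x\le s-K\log s$, the term $\theta$ in \eqref{glob} is negligible.
Integrating $e^u$ over this region gives $I\ge(4\pi-o(1))P(s-K\log s)$.
Since $W\log s=o(P)$, this and \eqref{IP} yield $I\sim4\pi P$.
Thus $1/k\sim\kappa P^p$, where $\kappa=(4\pi)^p/\lambda$.
As $P_s/P\to0$, we get $\theta\sim\tau k$, and so
$$P_{ss}=\tau e^M\sim\tau/\theta\sim\kappa P^p.$$
Multiplying by $P_s$ and integrating twice, we find
$$W^2\sim\frac{2\kappa}{1+p}P^{1+p},\qquad P^{1-p}\sim\frac{\kappa(1-p)^2}{2(1+p)}s^2.$$
It follows that
$$\mu\sim\frac{2\pi(1-p)^2}{1+p}s^2,\qquad k\sim k_*s^{-2q},\qquad
kW\sim\frac{1-p}{1+p}\,s,\qquad \beta\sim\frac1{2kW}.$$
This proves \eqref{mass2} and, by \eqref{quad}, also \eqref{par2}.
Finally, with $f(\xi)=\xi|\log\xi|^{-2q}$, formula \eqref{glob} becomes
$$e^{-u}\sim k_*f(\tau)+k_*f\Bigl(\frac{1+p}{1-p}\,\frac{r^2}{4s_x}\Bigr).$$
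Since $f(\xi_1)+f(\xi_2)\sim f(\xi_1+\xi_2)$ as $\xi_1,\xi_2\to0^+$, this is \eqref{prof2}. \qed

\section{Proof of Proposition~\ref{flat}}\label{s6}

\subsection{A nonlocal Kaplan estimate}

\begin{lem}\label{kaplan}
There is $C_0>0$ such that, for $t$ close to $T$,
\be{K1}
\sigma k(t)\exp\bigl([S(\sigma)u(t)](0)\bigr)\le C_0,\qquad 0<\sigma\le\tau.
\ee
Moreover,
\be{K2}
ke^u\le C\bigl(\tau^{-1}+r^{-2}\log\mu\bigr)\quad\hbox{in }\Omega.
\ee
\end{lem}

\begin{proof}
Fix $t_0$ and $\sigma\le T-t_0$. For $t\in[t_0,t_0+\sigma/2]$ let $G=G_{t_0+\sigma-t}(0,\cdot)$ be the
Dirichlet heat kernel, and put $a=\int uG$ and $J=\int e^uG$.
Then $a'=kJ$, and $e^a\le2J$ by \eqref{jensen}.

Choose $\delta>0$ with $p_1:=p(1+2\delta)<1$.
By \eqref{exit}, \eqref{Glow} and monotonicity, there is $K=K(\delta)$ such that
$$e^u\le(1+\delta)J\ \hbox{ for } r\ge K\sqrt\sigma,\qquad \int_{r\le2K\sqrt\sigma}e^u\le C\sigma J.$$
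Take $0\le\zeta\le1$, equal to $0$ for $r\le K\sqrt\sigma$ and to $1$ for $r\ge2K\sqrt\sigma$,
with $|\Delta\zeta|\le C\zeta^p/\sigma$. A high power of a standard cut-off will do.
Let $Q=I(t_0)+\int e^u\zeta$. Then $I\le Q+C\sigma J$, so
\be{aprime}
a'\ge cJ\max(Q,\sigma J)^{-p}.
\ee
From $(e^u)_t\le\Delta e^u+ke^{2u}$, $u_r(R,t)\le0$ and H\"older's inequality,
$$Q'\le(1+\delta)a'Q+C\sigma^{-1}Q^p(\sigma J)^{1-p}.$$
If $\sigma J\le Q$, the last term is at most $CQ/\sigma$.
Otherwise, by \eqref{aprime}, it is at most $Ca'Q^p\le\delta a'Q$, since $Q\ge I(t_0)$ is large.
With $\alpha=a-a(t_0)\ge0$, we deduce that $Q\le CI(t_0)e^{(1+2\delta)\alpha}$.

Let $X=\sigma k(t_0)e^{a(t_0)}$. By \eqref{aprime} and $k\le C$,
$$\sigma\alpha'\ge c\min(X,X^{1-p})\,e^{(1-p_1)\alpha}.$$
Since $\alpha$ stays finite on $[t_0,t_0+\sigma/2]$, this forces $X\le C_0$, which is \eqref{K1}.

For $r^2\ge\sigma$, an integration by parts, \eqref{exit} and Lemma~\ref{basic}(i) give
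$$u(r,t)-[S(\sigma)u(t)](0)\le4\int_r^R|u_r(\xi,t)|e^{-\xi^2/(8\sigma)}d\xi
\le C\sqrt\mu\,e^{-r^2/(8\sigma)}.$$
Choosing $\sigma=\min\{\tau,\,r^2/(4\log\mu)\}$ in \eqref{K1} yields \eqref{K2}.
\end{proof}

\subsection{Estimates at a fixed time}

Put $m=z^2Z=-zw_z\ge0$, $g=\LL_2w+V-1=w_s-F$ and $d=\av{g^2}^{1/2}$.
Integrating the definition of $g$, we get
\be{mform}
\av V\le1+d,\qquad m(z)e^{-z^2/4}=\int_0^zVe^{-\xi^2/4}\xi\,d\xi+O\bigl((1+d)z\bigr)\quad(z\le1).
\ee

\begin{lem}\label{fixed}
We have $\av{m^2}\le C(d+d^2)$ and $\av{\frac12w_z^2+w}\ge-C(1+d)$.
\end{lem}

\begin{proof}
Let $H=z^2/2-2$. Then $\LL_2H=-H$ and $\av{zf_z}=\av{Hf}$. Integration by parts gives
$$\av{m\LL_2w}=\tfrac14\av{m^2},\qquad \av{H\LL_2w}=\av m,\qquad \av{V(m+H)}=0.$$
Hence $\av{m^2}=4\av{g(m+H)}$, which implies the first bound.

Let $\Gamma=\av{w_z^2}$ and $\Theta=\frac12\Gamma+\av w+\log k$.
Since $k\le C$, it suffices to show that $\Theta\ge-C(1+d)$, and we may assume $\Theta\le0$.
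The Gaussian Poincar\'e inequality and monotonicity give $w(1)-\av w\le C\sqrt\Gamma\le\Gamma/10+C$.
For $z\le1$, the Cauchy--Schwarz inequality gives
$$w(z)-w(1)\le\bigl(2e^{1/4}\Gamma|\log z|\bigr)^{1/2}\le\tfrac25\Gamma+\tfrac74|\log z|.$$
So $V\le Ce^\Theta z^{-7/4}$ on $(0,1]$. By \eqref{mform}, $m\le C(1+d)z^{1/4}$ there,
and thus $w(0)-w(1)\le C(1+d)$.
Therefore $\log\nu\le\Theta+C(1+d)$, and we conclude by Lemma~\ref{basic}(iii).
\end{proof}

\subsection{Existence of almost flat times}

\begin{lem}\label{times}
There are $K_0>0$ and $s_j\to\infty$ such that $\beta(s_j)\to0$ and $\nu(s_j)+\|Z(s_j)\|_2\le K_0$.
\end{lem}

\begin{proof}
\step1{A nonlocal weighted energy}
Let $\zeta=1-e^{-r^2/(4\tau)}$, $I_2=\int_\Omega e^u\zeta$, $I_1=I-I_2$ and $k_2=\lambda I_2^{-p}\ge k$.
By Lemma~\ref{basic}(ii),
$$kI_1=4\pi\av V+O(\tau^\infty),\qquad k(I_1)_s=4\pi\av{Vw_s}+O(\tau^\infty).$$
Define
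$$\mathcal G=\av{\tfrac12w_z^2+w}-\frac{\lambda\,(I^{1-p}-I_2^{1-p})}{4\pi(1-p)}.$$
Since $\lambda(I^{1-p}-I_2^{1-p})\le kI_1$, Lemma~\ref{fixed} and \eqref{mform} give
\be{Gl}
\mathcal G\ge-C(1+d).
\ee
The derivative of the first term of $\mathcal G$ is $\av{(V-g)w_s}$. Hence
\be{Gs}
\mathcal G_s\le-d^2+o(1)(1+d)+\frac{k_2-k}{4\pi}(I_2)_s.
\ee

\step2{The error term}
We have $\tau(\zeta_t+\Delta\zeta)=1-\zeta$. The boundary terms have the favourable sign, so
$$(I_2)_s\le\int_\Omega(\tau ke^u\zeta)\,e^u+I_1.$$
Let $\Lambda(s)$ be the supremum of $\tau ke^u$ over $\Omega\cap\{z\ge\mu^{1/4}\}$, or $0$ if this set is empty.
By \eqref{K2}, $\Lambda\le C$ and $\tau ke^u\zeta\le C\log\mu$.
The integral of $ke^u$ is at most $C(1+d)$ over $\{z\le1\}$, and at most $C\sqrt\mu\log\mu$ over
$\{1\le z\le\mu^{1/4}\}$. Therefore
\be{I2}
k(I_2)_s\le\Lambda\mu+C\sqrt\mu\log^2\mu+C(1+d)\log\mu.
\ee
If $I_1\le I/2$, then $k_2/k-1\le2I_1/I\le C(1+d)/\mu$.
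The last term of \eqref{Gs} is then at most $C(1+d)\Lambda+o(1)(1+d)^2$.

If $I_1>I/2$, let $z_0=e^{-\sqrt\mu}$.
By \eqref{K2}, the region $z\ge z_0$ contributes at most $C\sqrt\mu\log\mu$ to $kI_1$, while $kI_1\ge\mu/2$.
So \eqref{mform} gives $m\ge c\mu-C(1+d)z_0$ on $(z_0,2z_0)$.
On the other hand, $\int_{z_0}^{2z_0}m^2\,dz/z\le\|\nabla u\|^2_{L^2}\le C\mu$.
This forces $d\ge e^{\sqrt\mu}$.
As $I_2\ge c$, we have $k_2/k\le C\mu^q$, so the last term of \eqref{Gs} is at most
$C\mu^{q+1}(1+d)=o(1)(1+d)^2$.

In both cases, using $\Lambda\le C$, we obtain
\be{Gs2}
\mathcal G_s\le-\tfrac12d^2+C\Lambda+o(1).
\ee

\step3{A sequence with $d$ bounded and $\beta\to0$}
Suppose there is none. Then for each $K$ there is $\eps_K>0$ such that $\av m=4\beta\ge\eps_K$
whenever $s$ is large and $d(s)\le K$. By Lemma~\ref{fixed}, it follows that $d\ge c_1>0$ for large $s$.

Fix $K$ and $L>2$, let $s$ be large, and assume first that $\int_{s-L}^sd^2\le K^2L/2$.
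Then the set $\Sigma=\{s'\in[s-L,s-1]:d(s')\le K\}$ has measure at least $L/2-1$.
Let $s'\in\Sigma$, $\tau'=e^{-s'}$ and $t'=T-\tau'$.
At time $s'$ we have $\av m\ge\eps_K$ and $\av{m^2}\le C_K$. Hence, for some $R_K\ge1$,
$$\int_0^{R_K\sqrt{\tau'}}Y(r,t')\,r^3dr\ge c_K\tau'.$$
By \eqref{eqY}, $Y$ is a nonnegative supersolution of the heat equation in dimension $4$,
and $t-t'\in[\tau'/2,\tau']$. So \eqref{Glow} gives $-ru_r(r,t)=r^2Y(r,t)\ge c_K$ at $r=e^{-s'/2}$.
Integrating in $\log r$ over $s'\in\Sigma$, we find
$$\Lambda(s)\le V(e^{L/2},s)\le e^{-c_K(L-2)}V(1,s)\le Ce^{-c_K(L-2)}(1+d).$$
Since $\Lambda\le C$ in the remaining case, for all large $s$ we have
$$\Lambda\le Ce^{-c_K(L-2)}(1+d)+\frac C{K^2L}\int_{s-L}^sd^2,$$
where $C$ does not depend on $K$ or $L$.

Choose $K$, then $L$, then $s_0$ large, and put $\mathcal D=\int_{s_0}^sd^2$.
Integrating \eqref{Gs2} and using $d\ge c_1$, we get $\mathcal G\le C-\mathcal D/4$.
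With \eqref{Gl} this gives $\mathcal D\le C(1+\mathcal D_s^{1/2})$.
As $\mathcal D\to\infty$, it follows that $\mathcal D_s\ge c\mathcal D^2$ for large $s$.
This is impossible on a half-line.

\step4{Regularity along the sequence}
Let $d(s_j)\le K$ and $\beta(s_j)\to0$. We use a radial form of the small mass argument of \cite{BM}.
For a fixed small $\delta>0$ there are $z_j\in(\delta,2\delta)$ with $m(z_j,s_j)\to0$.
Applying \eqref{mform} at $z_j$ and then at $z\le\delta$, we get $m\le C\delta+o(1)\le1$ on $(0,\delta)$.
Since $V(\delta)\le C\av V\delta^{-2}$, it follows that $V\le C/z$ on $(0,1)$.
A further use of \eqref{mform} gives $m\le Cz$ on $(0,1)$.
Hence $\nu\le CV(1)\le C$, and $\|Z\|_2^2=\frac14\av{m^2/z^2}\le C$ by Lemma~\ref{fixed}.
\end{proof}

\subsection{Proof of Proposition~\ref{flat}}

\step1{A trapping region}
By Lemma~\ref{basic}(iii), $\nu\le K_1$ on $[s_j,s_j+\sigma_1]$. Set
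$$A=\max(K_1,2C_0)+2,\quad \delta=\frac1{4A},\quad \ell=\frac2{2-\delta},\quad
\sigma_0=\log\frac7{\ell-1}>1,\quad A_1=K_0e^{A\sigma_0}+2.$$
For small $\eps>0$ and large $j$, let $[s_j,s_j^*)$ be the maximal interval on which
\be{trap}
\nu<A,\qquad \|Z\|_2<A_1,\qquad \beta<\eps.
\ee
We work on this interval, with constants $c,C$ independent of $\eps$ and $j$.
By \eqref{means} and \eqref{eqw},
\be{bs}
-2\beta\le\beta_s\le A\beta
\ee
and, for $0<\sigma\le\min(\sigma_0,s-s_j)$,
\be{semi}
e^{-\sigma}e^{\sigma\LL_4}Z(s-\sigma)-O(\tau^\infty)\le Z(s)\le e^{A\sigma}e^{\sigma\LL_4}Z(s-\sigma)+O(\tau^\infty).
\ee
The errors are measured in $\|\cdot\|_8$ and uniformly on $\{z\le2\}$.

Let $s\ge s_j+\sigma_1$. By \eqref{semi} and \eqref{mehler}, $Z\le C\beta$ for $z\le2$. Hence
$$\av\varphi=\int_0^\infty zZe^{-z^2/4}dz\le C\beta,\qquad\hbox{so that}\quad \nu=kE\,(1+O(\beta)).$$
Since $\nu<A$ implies $M\le Cs$, we have $\av w+s\le[S(\tau)u](0)+O(\tau^\infty)$ by \eqref{loss}.
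So \eqref{K1} gives $\nu\le2C_0$ if $\eps$ is small.
With Lemma~\ref{basic}(iii), we also get
\be{eta}
\eta:=h/k=\beta/(kE)\asymp\beta.
\ee

By H\"older's inequality, $\|Z\|_\ell\le\beta^{1-\delta}\|Z\|_2^\delta$.
Then \eqref{bs}, \eqref{semi} and \eqref{nelson} give
\be{Z8}
\|Z\|_8\le C\beta^{1-\delta},\qquad s\ge s_j+\sigma_0.
\ee
For $s\le s_j+\sigma_0$, \eqref{semi} gives $\|Z\|_2\le A_1-1$.
Thus, for small $\eps$, only the last condition in \eqref{trap} can fail at $s_j^*$.

\step2{The Riccati law}
Let $s\ge s_j+\sigma_0$, $\hat Z=Z/\beta$ and $\omega=\|\hat Z-1\|_2$.
Since $V=\nu e^{-\varphi}$ and $\delta\le1/8$, \eqref{hardy} and \eqref{Z8} show that
$$Z_s=\LL_4Z+(\nu-1)Z+\mathcal R,\qquad
\|\mathcal R\|_2\le A\|\varphi\|_4\|Z\|_4+O(\tau^\infty)\le C\beta^{3/2}.$$
Hence $\hat Z_s=\LL_4\hat Z+(\mathcal R-[\mathcal R]\hat Z)/\beta$.
On radial functions $\LL_4$ has spectral gap $1$, so for small $\eps$
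\be{om}
\omega_s\le-\omega+C\beta^{1/2}(1+\omega)\le-\tfrac12\omega+C\beta^{1/2}.
\ee
By \eqref{Z8} and \eqref{bs},
$\omega(s_j+\sigma_0)\le C\beta(s_j+\sigma_0)^{-\delta}\le C\beta(s)^{-\delta}e^{(s-s_j)/4}$. Therefore
\be{om2}
\omega(s)\le C\beta(s)^{-\delta}e^{-(s-s_j)/4}+C\sqrt\eps.
\ee

Suppose that $\omega\le1$ on $[s-\sigma_0,s]$.
Then $\|\hat Z\|_8\le C$ by \eqref{semi} and \eqref{nelson}, and $\|\hat Z-1\|_4\le C\omega^{1/3}$ by interpolation.
Since $\varphi/\beta=z^2/2+\mathcal T(\hat Z-1)$, \eqref{hardy} gives
$$\av\varphi=\beta\bigl(2+O(\omega^{1/3})\bigr),\qquad
[\varphi\hat Z]=\beta\bigl(4+O(\omega^{1/3})\bigr),\qquad
\av{\varphi^2}+[\varphi^2\hat Z]\le C\beta^2.$$
By \eqref{means}, $(\log h)_s=\nu\bigl([e^{-\varphi}\hat Z]-\av{e^{-\varphi}}\bigr)+O(\tau^\infty)$. Consequently
\be{ric}
(\log h)_s=-\bigl(2+O(\omega^{1/3}+\beta)\bigr)\nu\beta,\qquad
(1/h)_s=\bigl(2+O(\omega^{1/3}+\beta)\bigr)\nu E.
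\ee

\step3{Control of the nonlocal term}
We claim that $\eps$ can be fixed so that, for every $\eps_1>0$, there is $L_1$ independent of $j$ with
\be{claim}
(\log\eta)_s\le-c\eps_1\quad\hbox{whenever }\ s_j+L_1\le s<s_j^*\ \hbox{ and }\ \beta(s)\ge\eps_1.
\ee
Fix $L>0$ and let $\beta(s)\ge\eps_1$.
By \eqref{bs} and \eqref{om2}, if $L_1$ is large then $\omega\le C\sqrt\eps$ on $[s-L-\sigma_0,s]$.
For small $\eps$, \eqref{ric} then gives
\be{ric2}
(\log h)_s\le-c\beta,\qquad (1/h)'\ge ce^M\qquad\hbox{on }[s-L,s].
\ee
Let $t_1$ be the time corresponding to $s-L$, and $\tau_1=e^L\tau$.
By the lower bound in \eqref{semi} with $\sigma=1$, and by \eqref{mehler} applied to $\hat Z-1$,
we have $Z\ge c\beta$ for $z\le2$ at time $t_1$.
Thus $e^{-u}Y=e^{-w}Z\ge ch(t_1)$ there.

Apply Proposition~\ref{FM}(ii) with $b_1=C/h(t_1)$.
By \eqref{ric2}, $b_1+\int_{t_1}^te^M\le C/h(t)$. So at time $t$,
$$e^{-u}\ge e^{-M}+chr^2\quad\hbox{for } r\le\sqrt{\tau_1}.$$
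By monotonicity, it follows that $\int e^{2u}\le Ce^M/h+CI/(h\tau_1)$. Since $I'\le k\int e^{2u}$,
$$(\log\eta)_s=(\log h)_s+p\,\frac{\tau I'}I\le-c\eps_1+\frac C\eta\Bigl(\frac1\mu+e^{-L}\Bigr),$$
with $c,C$ independent of $L$ and $\eps_1$.
Now $\eta\ge c\eps_1$ and $\mu\to\infty$. Taking $L$ and then $L_1$ large proves \eqref{claim}.

\step4{Conclusion}
Let $\eps_1$ be a small multiple of $\eps$.
By \eqref{bs} we can fix $j$ so large that $\beta\le\eps_1$ for $s\le s_j+L_1$.
Then \eqref{eta} and \eqref{claim} give $\beta\le C\eps_1\le\eps/2$ on $[s_j,s_j^*)$.
Hence $s_j^*=\infty$ and $\nu\asymp1$.
Applying \eqref{claim} with arbitrary $\eps_1$ shows that $\beta\to0$.
Then $\omega\to0$ by \eqref{om}, so $\|\hat Z-1\|_4\to0$, and \eqref{ric} gives the last assertion. \qed

\section{Appendix: Standard facts and an auxiliary lemma}

Let $G_\sigma(x,x')$ be the Dirichlet heat kernel of $B_R\subset\R^j$. It lies below the free heat kernel.
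For every $K>0$ and all small $\sigma$,
\begin{gather}
1-S(\sigma)1\le Ce^{-c/\sigma}\quad\hbox{in }B_{R/2},\label{loss}\\
G_\sigma(x,x')\ge c_K\sigma^{-j/2}\quad\hbox{for }|x|,|x'|\le K\sqrt\sigma.\label{Glow}
\end{gather}
For $j=2$, the maximal inequality for Brownian motion gives
\be{exit}
\int_{B_r}G_\sigma(0,x)\,dx\ge1-4e^{-r^2/(8\sigma)},\qquad 0<r\le R.
\ee
The semigroup preserves the class of nonnegative, radially nonincreasing functions. For such $f$,
\be{radS}
[S(\sigma)f](x)\le\|f\|_{L^1}/|B_{|x|}|.
\ee
Jensen's inequality, with the missing mass placed at the value $0$, reads
\be{jensen}
e^{S(\sigma)f}\le S(\sigma)e^f+1-S(\sigma)1.
\ee

The operator $-\LL_4$ on radial functions has eigenvalues $0,1,2,\dots$
Mehler's formula and Nelson's hypercontractivity theorem \cite{Ne} give
\begin{gather}
|e^{\sigma\LL_4}f|(z)\le(1-e^{-\sigma})^{-2}e^{z^2/4}\|f\|_1,\label{mehler}\\
\|e^{\sigma\LL_4}f\|_{\ell_2}\le\|f\|_{\ell_1}\quad\hbox{if }\ 1<\ell_1\le\ell_2
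\ \hbox{ and }\ e^\sigma\ge\frac{\ell_2-1}{\ell_1-1}.\label{nelson}
\end{gather}

\begin{proof}[Proof of Lemma~\ref{basic}]
(i) Multiplying the equation by $u_t$ shows that $\frac12\|\nabla u\|_{L^2}^2+D-\mu/(1-p)$ is constant.
Since $\mu\ge c$, the bound follows.

Suppose that $\mu(t_j)\le C$ for some $t_j\to T$. Then $u(t_j)$ is bounded in $H^1_0$.
So $e^{2u(t_j)}$ is bounded in $L^1(\Omega)$; for $n=2$ use $u\le C\sqrt{\log(R/r)}$.
Let $v$ solve the heat equation in $\R^n$ with data $e^{2u(t_j)}$, extended by $1$.
Then $1\le v\le C/(t-t_j)$ for $0<t-t_j\le1$, and $\log v$ is supercaloric.
For $K$ large and independent of $j$, the function $\frac12\log v+K\sqrt{t-t_j}$ is therefore a supersolution of
$U_t-\Delta U=(\sup k)e^U$ for $t-t_j\le K^{-2}$.
For large $j$ this contradicts blow-up at $T$.

(ii) Let $(\lambda_1,\phi_1)$ be the first Dirichlet eigenpair of $\Omega$, with $\int\phi_1=1$, and let $a=\int u\phi_1$.
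Jensen's inequality gives $e^a\le CI$. Since $e^u$ and $\phi_1$ are both radially nonincreasing,
\be{kap0}
a'+\lambda_1a=k\int e^u\phi_1\ge\mu/|\Omega|\ge c(\Omega,p)\,\lambda e^{(1-p)a}.
\ee
By (i), $a=o(\mu)$, so $a'\ge c\mu\ge ce^{(1-p)a}$ near $T$.
This gives $\|u_t\|_{L^2}\ge c\mu$ and $a\le Cs$.
By monotonicity, $e^u\le\tau^{-C}$ for $r\ge R/8$.
The derivative bounds follow from local parabolic estimates, applied first to $u$ and then to $\Delta u$.
The latter solves $(\partial_t-\Delta)\Delta u=k\,\mathrm{div}(e^u\nabla u)$ and equals $-k$ on $\partial\Omega$.

(iii) Let $\tilde I=\int(e^u-u)\asymp I$. By (i),
$$\tilde I'=k\int e^u(e^u-1)-\int e^u|\nabla u|^2\ge-Ce^M\mu=-CNI.$$
Also $M'\le N$. Hence $\tilde N=e^M\tilde I^{-p}$ satisfies $\tilde N\asymp N$ and $(1/\tilde N)'\ge-C$.
Since $\tilde N\to\infty$, both assertions follow by integration.
\end{proof}

\end{document}
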